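\documentclass[11pt]{amsart}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newcommand{\R}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\cH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dist}{\mathrm d}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Stability of optimal maps with abnormal geodesics]
{Sharp stability of optimal transport maps on sub-Riemannian manifolds with abnormal geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
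\begin{abstract}
We prove H\"older stability of optimal transport maps for the squared
Carnot--Carath\'eodory distance in the presence of abnormal geodesics.
The source has bounded density and compact support, and the targets are
arbitrary measures on a fixed compact set. On every step-two Carnot group,
the $L^2$ distance between the maps is at most $CW_1^{1/4}$, and this
exponent is optimal. On every complete two-generating manifold we obtain
an exponent depending only on the dimension, and the exponent $1/4$ up to
a logarithm if the structure is analytic. For analytic structures of step
$s\ge3$ we obtain the exponent $1/(2s)$ whenever the cost is Lipschitz in
charts. No structure of step $s\ge2$ admits an exponent above $1/(2s)$,
even with $W_\infty$ in place of $W_1$. These results answer two questions
of Han and Zhu.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

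Let $(M,\dist)$ be a complete sub-Riemannian manifold, and consider optimal
transport for the cost $c=\dist^2/2$. Given a source probability measure
$\rho$, write $T_\mu$ for the optimal map from $\rho$ to $\mu$. We ask for
which exponents $\alpha$ the inequality
\begin{equation}\label{eq:question}
 \norm{\dist(T_{\mu_0},T_{\mu_1})}_{L^2(\rho)}\le C\,W_1^{\alpha}(\mu_0,\mu_1)
\end{equation}
holds for all probability measures $\mu_0,\mu_1$ on a fixed compact set $Y$.
The Wasserstein distances $W_p$ always refer to $\dist$.

The known proofs of \eqref{eq:question} in this setting require $c$ to be
semiconcave in charts away from the diagonal. The differential of a
Kantorovich potential then has bounded variation, and it determines the
map through the exponential. Abnormal geodesics destroy semiconcavity.
Already on the product of the Heisenberg group with a line, the cost has a
convex corner along a segment in the second factor. Some derivatives of
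the potential are then merely bounded. The directions in which regularity
survives depend on the optimal geodesic, so they are part of the unknown.

We show that stability nevertheless holds, and that in step $s\ge2$ the
natural exponent is $1/(2s)$. Theorems~\ref{thm:general}--\ref{thm:optimal}
give the precise statements. In step two the source and the targets may
overlap and any abnormal geodesics are allowed. In higher step we assume
that the cost is Lipschitz in charts between the source and $Y$.

The proof estimates the set of points from which two different geodesics
are almost optimal. A minimax argument first attaches to each almost
optimal control a convex set of covectors. Distinct controls give disjoint
sets, and a separating hyperplane provides a direction in which their
common starting points form a thin set. We thicken these thin sets and move
them along the geodesics to time $1/2$. There a shortening inequality shows
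that they have bounded overlap. Sections~\ref{sec:support}--\ref{sec:analytic}
carry out this argument. Section~\ref{sec:carnot} removes the remaining
logarithm on step-two Carnot groups.

\subsection{Previous work and the method}

Optimal maps were constructed on Heisenberg groups by Ambrosio and
Rigot~\cite{AmbrosioRigot}. Agrachev and Lee~\cite{AgrachevLee} and Figalli
and Rifford~\cite{FigalliRifford} extended the construction to distances
that are Lipschitz in charts.

In Euclidean space, Delalande and M\'erigot~\cite{DelalandeMerigot} proved
\eqref{eq:question} with $\alpha=1/6$ for convex sources.
M\'erigot~\cite{Merigot} reached $\alpha=1/4$ for bounded densities, which is
optimal by an example of Letrouit~\cite{Letrouit}. With $W_2$ in place of
$W_1$, the exponent improves to $1/3$ for uniform measures on convex
bodies~\cite{OpenAI,LetrouitManole}. Riemannian manifolds were treated by
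Kitagawa, Letrouit and M\'erigot~\cite{KLM}.

Han and Zhu~\cite{HanZhuSurvey} proved stability of Kantorovich potentials
on Heisenberg groups by heat kernel regularization, and identified abnormal
minimizers as an obstacle to extending that proof. Their subsequent
paper~\cite{HanZhuSR} is the closest earlier work. It treats potentials on
large classes of sub-Riemannian manifolds, and proves \eqref{eq:question}
with $\alpha=1/4$ on Riemannian and fat manifolds. These have no nonconstant
abnormal geodesics. It also shows that $\alpha\le\min\{1/4,1/s\}$ is
necessary in step $s$. Two questions left open in
\cite[Section~1.3]{HanZhuSR} are whether maps are quantitatively stable on
all step-two Carnot groups, and whether this upper bound is attained in
higher step. Theorem~\ref{thm:carnot} answers the first positively.
Theorem~\ref{thm:optimal} answers the second negatively, and
Theorem~\ref{thm:sharp} shows that the corrected bound is attained.

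Several ideas come from earlier work. Estimating the map by the duality
defect is M\'erigot's approach~\cite{Merigot}, which builds on~\cite{CDM}.
Separating sets of differentials is a classical way to bound singular sets
of convex functions~\cite{AAC}. Lemma~\ref{lem:shortening} is a version of
Mather's shortening lemma~\cite{Mather}, \cite[Chapter~8]{Villani}, for a
degenerate control system. Badreddine and Rifford~\cite{BadreddineRifford}
used analyticity to obtain uniform estimates near abnormal geodesics in
their work on measure contraction. Operator convexity of the kind used in
Section~\ref{sec:carnot} appears in Li's study of step-two
distances~\cite{Li}. For the failure of semiconcavity in step two,
see~\cite{MontanariMorbidelli}.

\section{Kantorovich duality and map stability}\label{sec:duality}

\subsection{Controls and geodesics}

Let $M$ be a connected smooth manifold of dimension $n$. Let
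$\cH\subset TM$ be a bracket-generating subbundle with a smooth scalar
product, and suppose that its distance $\dist$ is complete. Denote by
$\cH^j$ the span of the brackets of length at most $j$. The step at $y$ is
the least $j$ with $\cH^j_y=T_yM$. The structure is \emph{two-generating} if
$\cH^2=TM$, and \emph{equiregular} on an open set if each $\cH^j$ has constant
rank there. It is \emph{ideal} if no nonconstant minimizing geodesic is
abnormal. We also fix an auxiliary Riemannian metric, with distance
$\dist_R$ and volume $\mm$.

Choose horizontal fields $X_1,\dots,X_m$ such that the length of each
horizontal vector is the least Euclidean norm of its coefficients in the
$X_i$. If the structure is real analytic, the fields can be chosen analytic.
For this, project the coordinate fields of an analytic Euclidean embedding
onto $\cH$, and apply the inverse square root of $\sum_iX_i\otimes X_i$.

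A control is an element $u\in L^2([0,1];\R^m)$, with norm $\norm u$. Let
$P^u_t$ be the flow of $\sum_iu_i(t)X_i$. By completeness it consists of
diffeomorphisms of $M$, and $c(x,P_1^ux)\le\norm u^2/2$.

\subsection{The duality defect}

Let $S,Y\subset M$ be compact and put $D=\diam(S\cup Y)$. We call $(x,u)$ a
\emph{geodesic pair} if $x\in S$, $P^u_1x\in Y$ and
$c(x,P^u_1x)=\norm u^2/2$. For $\psi\in C(Y)$ let
$\phi(x)=\min_{y\in Y}\{c(x,y)-\psi(y)\}$. Whenever $P^u_1x\in Y$, define the
defect
\begin{equation}\label{eq:defect}
 R(x,u)=\tfrac12\norm u^2-\psi(P_1^ux)-\phi(x)\ge0 .
\end{equation}

For $\rho\in\PP(S)$ and $\mu_0,\mu_1\in\PP(Y)$, choose $c$-conjugate
Kantorovich potentials $(\phi_i,\psi_i)$; see~\cite[Theorem~5.10]{Villani}.
Every optimal plan for $\mu_i$ is concentrated on the endpoints of geodesic
pairs with zero defect for $\psi_i$. The functions $\psi_i$ are
$D$-Lipschitz, so
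\begin{equation}\label{eq:pairing}
 I:=\int_Y(\psi_1-\psi_0)\dd(\mu_1-\mu_0)\le2D\,W_1(\mu_0,\mu_1).
\end{equation}
If the plans are induced by maps $T_0,T_1$, then $I$ is the sum of the
$\rho$-integrals of the two nonnegative functions
$c(x,T_{1-i}x)-\phi_i(x)-\psi_i(T_{1-i}x)$, $i=0,1$.

\subsection{Assumptions and main results}

We assume that $\rho\in\PP(S)$ satisfies $\rho\le a\,\mm$ for some $a>0$,
and that the step is at most $s$ at every point of $Y$, where $s\ge2$.
The assumption on the cost is
\begin{equation}\tag{L}\label{eq:L}
 \begin{gathered}
 \text{the functions $c(\cdot,y)$, $y\in Y$, are uniformly
 $\dist_R$-Lipschitz}\\ \text{on a neighborhood $O$ of $S$.}
 \end{gathered}
\end{equation}
On a two-generating manifold, $c$ is locally Lipschitz in charts on
$M\times M$ \cite[Proposition~4.2]{FigalliRifford}, so \eqref{eq:L} holds
for all $S$ and $Y$. In any step, \eqref{eq:L} holds if $S\cap Y=\emptyset$
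and no minimizing geodesic from $S$ to $Y$ has an abnormal lift satisfying
the Goh condition; see~\cite{AgrachevLee} and~\cite[Chapter~3]{Rifford}.
This includes ideal structures, which are generic in rank at least
three~\cite{CJT}.

In the first three theorems, $\mu_0,\mu_1\in\PP(Y)$ are arbitrary. The
constants depend only on the geometric structures, $S$, $Y$, $s$, $a$ and
the data in \eqref{eq:L}.

\begin{maintheorem}[Smooth structures]\label{thm:general}
Assume \eqref{eq:L}. Every $\mu\in\PP(Y)$ has a unique optimal plan with
$\rho$, induced by a map $T_\mu$, and \eqref{eq:question} holds with
$\alpha=1/(s(n+2))$. In particular, on a complete two-generating manifold it
holds for all $S$ and $Y$ with $\alpha=1/(2n+4)$.
\end{maintheorem}

\begin{maintheorem}[Analytic and ideal structures]\label{thm:sharp}
Assume \eqref{eq:L}. Suppose that the structure is real analytic, or that it
is ideal and $S\cap Y=\emptyset$. With $W_1=W_1(\mu_0,\mu_1)$,
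\begin{equation}\label{eq:weak}
 \rho\{\dist(T_{\mu_0},T_{\mu_1})>\ell\}\le C\ell^{-s}\,W_1^{1/2}
 \qquad(\ell>0),
\end{equation}
and
\[
 \norm{\dist(T_{\mu_0},T_{\mu_1})}_{L^2(\rho)}\le
 \begin{cases}
 C\,W_1^{1/(2s)},&s\ge3,\\
 C\bigl(W_1\log(2+1/W_1)\bigr)^{1/4},&s=2.
 \end{cases}
\]
\end{maintheorem}

\begin{maintheorem}[Step-two Carnot groups]\label{thm:carnot}
Let $M$ be any Carnot group of step two, and let $S,Y$ be any compact sets.
Then
\[
 \norm{\dist(T_{\mu_0},T_{\mu_1})}_{L^2(\rho)}\le C\,W_1^{1/4}(\mu_0,\mu_1).
\]
\end{maintheorem}

\begin{maintheorem}[Optimality]\label{thm:optimal}
Let $\Omega\subset M$ be a nonempty open set on which the structure is
equiregular of step $s\ge2$. There are disjoint compact sets
$S,Y\subset\Omega$, with $c$ smooth near $S\times Y$, a measure
$\rho\in\PP(S)$ with smooth positive density on $S$, and $\kappa>0$ with
the following property. For every small $b>0$ there are
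$\mu_0,\mu_1\in\PP(Y)$ such that
\[
 W_\infty(\mu_0,\mu_1)\le b^2/\kappa,\qquad
 \rho\{\dist(T_{\mu_0},T_{\mu_1})\ge\kappa b^{1/s}\}\ge\kappa .
\]
Thus \eqref{eq:question} fails for $\alpha>1/(2s)$, even with $W_\infty$ in
place of $W_1$.
\end{maintheorem}

The existence and uniqueness in Theorem~\ref{thm:general} are
known~\cite{AgrachevLee,FigalliRifford}, and will also follow from the proof.
In the ideal case of Theorem~\ref{thm:sharp} the cost is semiconcave near
$S\times Y$, so the method of~\cite{Merigot,HanZhuSR} is also available.
Theorem~\ref{thm:optimal} shows in particular that the Euclidean rate
$W_2^{1/3}$ has no analogue on Heisenberg groups.

\section{A support inequality for almost optimal controls}\label{sec:support}

Cover $S$ by finitely many coordinate balls $U$ such that the concentric
ball $3U$ has closure in $O$ and in the domain of the chart. Fix one of
them. Points, vectors and covectors over $3U$ are read in the chart, and
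$|\cdot|$ also denotes Lebesgue measure there. Let $L$ be a common
Lipschitz constant of the functions $c(\cdot,y)$ on $3U$. Then $\phi$ is
$L$-Lipschitz on $3U$ for every $\psi$.

No constant below depends on $\psi$. Controls and covectors range over
bounded sets. By completeness, all curves therefore stay in fixed compact
subsets of $M$ or $T^*M$, on which the flows have uniformly bounded
derivatives.

\subsection{Variations of a control}

For $x\in2U$, define a linear map from controls to $\R^n$ by
\[
 E_{x,u}\xi=\int_0^1(d_xP^u_t)^{-1}\sum_i\xi_i(t)X_i(P^u_tx)\dd t .
\]
Smooth dependence of the flow on the control gives, for small $\norm\xi$,
\begin{gather}
 (P^u_t)^{-1}P^{u+\xi}_t(x)=x+E_{x,u}(\mathbf1_{[0,t]}\xi)+O(\norm\xi^2),
 \label{eq:variation}\\
 \norm{E_{x,u}-E_{x',u'}}\le C(|x-x'|+\norm{u-u'}).\label{eq:E-lip}
\end{gather}
In particular, the trajectory of $u+\xi$ which ends at $P^u_1x$ starts at
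\begin{equation}\label{eq:start}
 x_\xi=x-E_{x,u}\xi+O(\norm\xi^2).
\end{equation}

On $T^*M$ put $h_i(\lambda)=\ip\lambda{X_i}$ and $h=(h_1,\dots,h_m)$, and let
$\vec h_i$ be the Hamiltonian fields. A \emph{lift along $u$} is a solution
of $\dot\lambda=\sum_iu_i\vec h_i(\lambda)$. If $\lambda(0)=(x,p)$, then
$h(\lambda)=E^*_{x,u}p$. A \emph{normal extremal} is a solution of
$\dot\Lambda=\sum_ih_i(\Lambda)\vec h_i(\Lambda)$. If $\Lambda(0)=(x,p)$, we
write $u[x,p]=h(\Lambda)$. This control depends smoothly on $(x,p)$.

Suppose that a lift $\lambda$ along $u$ and a normal extremal $\Lambda$ agree
at a time $t_0$. They are driven by the same fields, with controls $u$ and
$h(\Lambda)$. Hence
$|h(\lambda)-h(\Lambda)|(t)\le C\bigl|\int_{t_0}^t|u-h(\Lambda)|\bigr|$.
The triangle inequality and Gronwall's lemma give
\begin{equation}\label{eq:gronwall}
 \norm{u-h(\lambda)}\asymp\norm{u-h(\Lambda)},
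\end{equation}
where $\asymp$ means comparability up to uniform constants. With $t_0=0$,
\begin{equation}\label{eq:normal}
 \norm{u-E^*_{x,u}p}\asymp\norm{u-u[x,p]}.
\end{equation}
Taking for $u$ a normal control, we obtain
\begin{equation}\label{eq:two-normal}
 \norm{u[x,p]-u[x,p']}\asymp\norm{E^*_{x,u[x,p]}(p-p')}.
\end{equation}
Thus only the part of $p-p'$ seen by $E^*$ changes the geodesic.

\subsection{The support inequality}

The following lemma takes the place of semiconcavity. The covector in it
depends on the point $x'$.

\begin{lemma}[Support inequality]\label{lem:support}
There is $\kappa>0$ with the following property. Let $x\in2U$, $x'\in3U$,
$\norm u\le2D+1$ and $P^u_1x\in Y$. Then some $p$ with $|p|\le L$ satisfies
\begin{equation}\label{eq:support}
 \kappa\norm{u-u[x,p]}^2\le R(x,u)+\phi(x)-\phi(x')-\ip p{x'-x}.
\end{equation}
\end{lemma}

\begin{proof}
Write $E=E_{x,u}$ and $y=P^u_1x$. For $\norm\xi\le\varepsilon_0$, with
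$\varepsilon_0$ small and fixed, the point $x_\xi$ lies in $3U$ and
$\phi(x_\xi)\le\norm{u+\xi}^2/2-\psi(y)$. The Lipschitz bound and
\eqref{eq:start} give
\begin{align*}
 \phi(x')-\phi(x)-R(x,u)
 &\le\ip u\xi+C\norm\xi^2+L|x'-x+E\xi|\\
 &=\max_{|p|\le L}\bigl\{\ip{u-E^*p}\xi+C\norm\xi^2-\ip p{x'-x}\bigr\}.
\end{align*}
The expression in braces is convex in $\xi$ and affine in $p$. By the
minimax theorem, a single $p$ gives the inequality for all
$\norm\xi\le\varepsilon_0$. Since $\norm{u-E^*p}$ is bounded, we may take
$\xi=-t(u-E^*p)$ with a fixed small $t>0$. Now use \eqref{eq:normal}.
\end{proof}

With $x'=x$, the lemma says that a control of defect $\delta$ lies within
$C\sqrt\delta$ of a normal control. Applied to the function
$\phi=c(\cdot,y)$, it shows that each geodesic pair over $\overline U$
belongs to
\[
 \mathcal N=\{(x,u[x,p]):x\in\overline U,\ |p|\le L\}.
\]
We give $\mathcal N$ the distance $|x-x'|+\norm{u-u'}$. It is compact, and the
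geodesic pairs over $\overline U$ form a closed subset.

\section{Almost optimal geodesics and the stability estimate}\label{sec:separation}

\subsection{A sufficient condition for stability}

For $0<r\le D$ and $\delta>0$, let $\Sigma(r,\delta)$ be the set of $x\in S$
admitting geodesic pairs $(x,u)$ and $(x,u')$ with
\[
 R(x,u)\le\delta,\qquad R(x,u')\le\delta,\qquad r\le\norm{u-u'}\le2r .
\]
The estimate we need is
\begin{equation}\label{eq:central}
 \mm(\Sigma(r,\delta))\le C\,\delta\,r^{-2-\nu},
\end{equation}
with $\nu\ge0$ and $C$ independent of $\psi$, $r$ and $\delta$.

\begin{proposition}[Stability from the measure estimate]\label{prop:reduction}
Assume \eqref{eq:central}. For $i=0,1$ and almost every $x\in S$ there is a
unique geodesic pair $(x,u_i(x))$ of zero defect for $\psi_i$. The unique
optimal plan for $\mu_i$ is induced by $T_i(x)=P_1^{u_i(x)}x$. Put
$r_k=2^{-k}D$ and $A_k=\{r_k<\norm{u_0-u_1}\le2r_k\}$ for $k\ge0$. Then
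\begin{gather}
 \sum_{k\ge0}r_k^{2+\nu}\rho(A_k)^2\le CI,\label{eq:square}\\
 \rho\{\dist(T_0,T_1)>\ell\}\le C\ell^{-s(2+\nu)/2}\,W_1^{1/2}(\mu_0,\mu_1).
 \label{eq:tail}
\end{gather}
\end{proposition}

\begin{proof}
Letting $\delta\downarrow0$ in \eqref{eq:central}, for each $r_k$, proves
uniqueness of the pair. Since the pairs of zero defect form a compact set,
$u_i$ is measurable. The assertion about plans follows from
Section~\ref{sec:duality}.

Compute defects with $\psi=\psi_0$, and put
$I_k=\int_{A_k}R(x,u_1(x))\dd\rho$. Then $\sum_kI_k\le I$. A point of $A_k$
either lies in $\Sigma(r_k,\delta)$ or satisfies $R(x,u_1(x))>\delta$. Hence
\[
 \rho(A_k)\le C\delta r_k^{-2-\nu}+I_k/\delta .
\]
Optimizing in $\delta$ gives $r_k^{2+\nu}\rho(A_k)^2\le CI_k$, and
\eqref{eq:square} follows. Summing a geometric series, we get
$\rho\{\norm{u_0-u_1}>r\}\le CI^{1/2}r^{-1-\nu/2}$. Finally, the ball--box
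theorem~\cite{Bellaiche} gives $\dist\le C\dist_R^{1/s}$ on $Y\times Y$, so
\begin{equation}\label{eq:ballbox}
 \dist(T_0,T_1)^s\le C\dist_R(T_0,T_1)\le C\norm{u_0-u_1}.
\end{equation}
Together with \eqref{eq:pairing}, this proves \eqref{eq:tail}.
\end{proof}

\subsection{A net of normal controls}

Fix $r$ and a small number $\theta>0$, to be chosen in
Lemma~\ref{lem:thin} independently of $r$. Let $\{(x_i,u_i)\}$ be a maximal
$\theta r$-separated subset of $\mathcal N$. We call its elements centers.
Put $E_i=E_{x_i,u_i}$, and define a norm on covectors by
\[
 N_i(q)=\norm{E_i^*q}+r|q| .
\]
Suppose that $(x,u[x,p])$ and $(x',u[x',p'])$, with $|p|,|p'|\le L$, lie
within $Kr$ of the $i$th center. By \eqref{eq:two-normal},
\eqref{eq:E-lip} and the Lipschitz dependence of $u[x,p]$ on $x$,
\begin{equation}\label{eq:norm}
 \norm{u[x,p]-u[x',p']}\le C_K\bigl(N_i(p-p')+|x-x'|\bigr),\qquad
 N_i(p-p')\le C_Kr .
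\end{equation}

Choose a covector $p_k$, with $|p_k|\le L$, representing each center. For
the centers within $Kr$ of the $i$th one, \eqref{eq:norm} shows that the
points $(x_k,p_k)$ lie in a ball of radius $C_Kr$ and are
$\theta r/C_K$-separated for the norm $|x|+N_i(p)$ on $\R^{2n}$. Comparison
of volumes gives
\begin{equation}\label{eq:doubling}
 \#\{k:|x_k-x_i|+\norm{u_k-u_i}\le Kr\}\le C(K,\theta).
\end{equation}
The points $(x_k,p_k)$ are also $\theta r/C$-separated for the Euclidean
norm. Therefore, for every $z$,
\begin{equation}\label{eq:count}
 \#\{k:|x_k-z|\le Kr\}\le C(K,\theta)\,r^{-n}.
\end{equation}

Let $\Sigma_{ij}$ be the set of $x\in\overline U$ admitting pairs $(x,u)$
and $(x,u')$ as in the definition of $\Sigma(r,\delta)$ which lie within
$\theta r$ of the $i$th and $j$th centers, respectively. These compact sets
cover $\Sigma(r,\delta)\cap\overline U$. We consider only the nonempty ones.
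By \eqref{eq:doubling}, there are boundedly many $j$ for each $i$.

\subsection{Separation of covectors}

\begin{lemma}[Thinness in one direction]\label{lem:thin}
There are fixed $\theta,t_0,\delta_0\in(0,1)$ with the following property.
If $\delta\le\delta_0r^2$, then for each $(i,j)$ there is a vector
\begin{equation}\label{eq:direction}
 e_{ij}=E_i\xi+b,\qquad\norm\xi\le r,\quad|b|\le r^2,
\end{equation}
such that $\widehat\Sigma_{ij}=\Sigma_{ij}+[0,t_0]e_{ij}$ is contained in
$2U$ and
\begin{equation}\label{eq:thin}
 |\Sigma_{ij}|\le C\delta r^{-2}\,|\widehat\Sigma_{ij}| .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Choice of the direction.} Consider the compact convex sets
\[
 \mathcal C_i=\{p:|p|\le L,\ \norm{u_i-E_i^*p}\le C_1\theta r\}.
\]
By \eqref{eq:normal} we can choose $C_1$, independently of $\theta$, so that
the following holds: if $(x,u)$ is within $\theta r$ of the $i$th center,
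$|p|\le L$ and $\norm{u-u[x,p]}\le\theta r$, then $p\in\mathcal C_i$.
Conversely, $\norm{u_i-u[x_i,p]}\le C\theta r$ for $p\in\mathcal C_i$.

Since $\Sigma_{ij}$ is nonempty, $|x_i-x_j|\le2\theta r$ and
$(1-2\theta)r\le\norm{u_i-u_j}\le(2+2\theta)r$. Take $p\in\mathcal C_i$ and
$p'\in\mathcal C_j$. For small $\theta$, the pairs $(x_i,u[x_i,p])$ and
$(x_j,u[x_j,p'])$ lie within $3r$ of the $i$th center, and their controls
differ by at least $r/2$. After decreasing $\theta$ once more,
\eqref{eq:norm} with $K=3$ gives $N_i(p-p')\ge\kappa_1r$, where
$\kappa_1>0$ is fixed. We now fix $\theta$.

The convex set $\mathcal C_i-\mathcal C_j$ thus avoids the open $N_i$-ball
of radius $\kappa_1r$. By the Hahn--Banach theorem there is a vector
$e=e_{ij}$ such that
\begin{equation}\label{eq:separate}
 |\ip qe|\le rN_i(q)\ \text{ for all }q,\qquad
 \ip{p-p'}e\ge\kappa_1r^2\ \text{ on }\mathcal C_i\times\mathcal C_j .
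\end{equation}
The dual unit ball of $N_i$ is $\{E_i\xi+b:\norm\xi\le1,\ |b|\le r\}$, so $e$
has the form \eqref{eq:direction}. In particular $|e|\le Cr$, and
$\widehat\Sigma_{ij}\subset2U$ if $t_0$ is small.

\emph{Two points on a line.} Suppose that $x$ and $x'=x+te$ both lie in
$\Sigma_{ij}$, with $0<t\le t_0$. Take at $x$ a pair $(x,u)$ near the $i$th
center, and at $x'$ a pair $(x',u')$ near the $j$th center, each of defect
at most $\delta$. Apply Lemma~\ref{lem:support} in both directions and add.
We obtain $p,p'$ such that
\begin{equation}\label{eq:monotone}
 \kappa(\beta^2+\beta'^2)\le2\delta-t\ip{p-p'}e,
\end{equation}
where $\beta=\norm{u-u[x,p]}$ and $\beta'=\norm{u'-u[x',p']}$.

By \eqref{eq:normal}, both $E_i^*p$ and $E_i^*p'$ are within
$C(r+\beta+\beta')$ of $u_i$. Hence $N_i(p-p')\le C(r+\beta+\beta')$, and the
first inequality in \eqref{eq:separate} gives
\[
 \kappa(\beta^2+\beta'^2)\le2\delta_0r^2+Ct_0\,r(r+\beta+\beta').
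\]
For small $t_0$ and $\delta_0$ this forces $\beta,\beta'\le\theta r$. Thus
$p\in\mathcal C_i$ and $p'\in\mathcal C_j$. The second inequality in
\eqref{eq:separate} and \eqref{eq:monotone} now imply
$t\le t_1:=2\delta/(\kappa_1r^2)$.

It follows that the translates $\Sigma_{ij}+2kt_1e$, for integers
$0\le k\le t_0/(2t_1)$, are pairwise disjoint. They lie in
$\widehat\Sigma_{ij}$, and there are at least $t_0/(2t_1)$ of them. This
proves \eqref{eq:thin}.
\end{proof}

If $\delta>\delta_0r^2$, then \eqref{eq:central} is trivial. Otherwise
Lemma~\ref{lem:thin} reduces it to
\begin{equation}\label{eq:packing}
 \sum_{i,j}|\widehat\Sigma_{ij}|\le Cr^{-\nu}.
\end{equation}
Since $\widehat\Sigma_{ij}\subset B(x_i,Cr)$, the count \eqref{eq:count}
proves \eqref{eq:packing} with $\nu=n$. Then \eqref{eq:tail} is a weak
$L^q$ estimate with $q=s(n+2)/2>2$. Its integration gives
$\norm{\dist(T_0,T_1)}_{L^2(\rho)}\le CW_1^{1/(2q)}$, which proves
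Theorem~\ref{thm:general}.

\section{Stability for analytic and ideal structures}\label{sec:analytic}

We now prove \eqref{eq:packing} with $\nu=0$. The sets
$\widehat\Sigma_{ij}$ may overlap heavily, because many almost optimal
geodesics can leave the same point. They separate after being transported
to time $1/2$.

\subsection{Unique continuation along a geodesic}

\begin{lemma}\label{lem:continuation}
Under the hypotheses of Theorem~\ref{thm:sharp}, every geodesic pair
$(x,u)$ over $\overline U$ satisfies
\begin{equation}\label{eq:UC}
 \norm{E^*_{x,u}q}\le C\norm{E^*_{x,u}q}_{L^2(\mathcal J)}
 \qquad(q\in\R^n)
\end{equation}
for $\mathcal J=[0,1/2]$ and for $\mathcal J=[1/2,1]$.
\end{lemma}

\begin{proof}
In the ideal case, each half of the geodesic is a nonconstant minimizer and
hence is not abnormal. The norm on the right of \eqref{eq:UC} is therefore
positive for $q\ne0$. Compactness of the set of geodesic pairs gives the
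claim.

In the analytic case, consider pairs $(\Lambda,\lambda)$ of covectors at the
same point. Let $\mathcal V$ be the analytic vector field on this bundle
given by
\[
 \dot\Lambda=\sum_ih_i(\Lambda)\vec h_i(\Lambda),\qquad
 \dot\lambda=\sum_ih_i(\Lambda)\vec h_i(\lambda),
\]
and put $f_i=h_i(\lambda)$. For $u=u[x,p]$, the function $g=E^*_{x,u}q$ is the
restriction of $(f_i)$ to an integral curve of $\mathcal V$. For $|p|\le L$
and $|q|\le1$ these curves stay in a compact set.

The ring of analytic germs at a point is Noetherian. Hence, for some $N$
and on a neighborhood of that point, each $\mathcal V^{N+1}f_i$ is a
combination of the $\mathcal V^kf_j$, $k\le N$, with analytic coefficients.
Differentiating gives such a relation for every larger $N$ on the same
neighborhood. By compactness there are uniform $N$ and $C$ with
\[
 |g^{(N+1)}|\le C|\mathbf g|\quad\text{on }[0,1],\qquad
 \mathbf g=(g,g',\dots,g^{(N)}).
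\]
Gronwall's lemma gives $\sup|\mathbf g|\le C|\mathbf g(1/2)|$. Consider the
subinterval of $\mathcal J$ of length $\ell$ with endpoint $1/2$. The Taylor
polynomial of $g$ of degree $N$ at $1/2$ has root mean square at least
$\ell^N|\mathbf g(1/2)|/C$ there, while the remainder is at most
$C\ell^{N+1}|\mathbf g(1/2)|$. A fixed small $\ell$ gives
$|\mathbf g(1/2)|\le C\norm g_{L^2(\mathcal J)}$. This proves \eqref{eq:UC}
for $|q|\le1$, and hence for all $q$.
\end{proof}

\subsection{A shortening inequality}

In this subsection, $O(r^k)$ for points of $M$ refers to $\dist_R$.

\begin{lemma}[Shortening]\label{lem:shortening}
Assume \eqref{eq:UC}, fix $K\ge1$, and let $r$ be sufficiently small. Let
$(x,u)$ and $(x',u')$ be geodesic pairs over $\overline U$ with defects at
most $r^2$. Suppose that
\begin{equation}\label{eq:meet}
 z:=P^u_{1/2}(x+E_{x,u}\xi+b)=P^{u'}_{1/2}(x'+E_{x',u'}\xi'+b'),
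\end{equation}
where $\norm\xi,\norm{\xi'}\le Kr$ and $|b|,|b'|\le Kr^2$. Then
$|x-x'|+\norm{u-u'}\le C_Kr$.
\end{lemma}

\begin{proof}
\emph{Bending the geodesics through $z$.} Write $E=E_{x,u}$, $u=E^*p$ and
$y=P^u_1x$, and similarly for the second pair. By duality, \eqref{eq:UC}
provides controls $\xi_-$ and $\xi_+$, supported in $[0,1/2]$ and $[1/2,1]$
respectively, with
\[
 E\xi_-=E\xi_+=E\xi,\qquad\norm{\xi_\pm}\le Cr .
\]
Let $w=u+\xi_--\xi_+$. By \eqref{eq:start} and \eqref{eq:variation}, the
trajectory of $w$ ending at $y$ starts at $x+O(r^2)$ and is at $z+O(r^2)$ at
time $1/2$. Since $\ip u{\xi_--\xi_+}=\ip p{E(\xi_--\xi_+)}=0$, we have
$\norm w^2=\norm u^2+O(r^2)$. Define $w'$ in the same way.

\emph{Exchanging the second halves.} Let $\bar w$ equal $w$ on $[0,1/2]$ and
$w'$ on $[1/2,1]$, and let $\bar w'$ be the opposite combination. The
trajectory of $\bar w$ ending at $y'$ is at $z+O(r^2)$ at time $1/2$, so it
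starts at $\bar x=x+O(r^2)$. Likewise, the trajectory of $\bar w'$ ending at
$y$ starts at $\bar x'=x'+O(r^2)$. The exchange preserves the total energy,
and $\phi$ is Lipschitz. Therefore
\[
 R(\bar x,\bar w)+R(\bar x',\bar w')=R(x,u)+R(x',u')+O(r^2)\le Cr^2 .
\]
Both defects are nonnegative. Lemma~\ref{lem:support} gives a normal
extremal $\bar\Lambda$, starting over $\bar x$ with covector bounded by $L$,
whose control $\bar u$ satisfies $\norm{\bar u-\bar w}\le Cr$. Its base point
at time $1/2$ is $z+O(r)$, and
\[
 \norm{\bar u-u}_{L^2(0,1/2)}\le Cr,\qquad
 \norm{\bar u-u'}_{L^2(1/2,1)}\le Cr .
\]

\emph{Propagation to the whole interval.} Let $\lambda$ be a lift along $u$,
lying over $t\mapsto P^u_tx$, with $\lambda(1/2)$ within $Cr$ of
$\bar\Lambda(1/2)$. Write $\lambda(0)=(x,q)$. On $[0,1/2]$ the curves
$\lambda$ and $\bar\Lambda$ have $Cr$-close controls, so they remain
$Cr$-close. Hence $E^*(q-p)=h(\lambda)-u$ has norm at most $Cr$ in
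$L^2(0,1/2)$. By \eqref{eq:UC}, $\norm{h(\lambda)-u}\le Cr$.

Apply \eqref{eq:gronwall} with $t_0=1/2$. The normal extremal through
$\lambda(1/2)$ has control within $Cr$ of $u$. By smooth dependence on the
initial covector, this control is also within $Cr$ of $\bar u$. Thus
$\norm{\bar u-u}\le Cr$. The same argument on $[1/2,1]$ gives
$\norm{\bar u-u'}\le Cr$, and so $\norm{u-u'}\le Cr$. The two geodesics are
$Cr$-close at time $1/2$, and integrating backwards yields $|x-x'|\le Cr$.
\end{proof}

\subsection{Bounded overlap at the middle time}

For $r$ above a fixed threshold, \eqref{eq:packing} with $\nu=0$ follows
from the case $\nu=n$. Let $r$ be small, and put
$\mathcal M_{ij}=P^{u_i}_{1/2}(\widehat\Sigma_{ij})$.

A point of $\mathcal M_{ij}$ has the form $z=P^{u_i}_{1/2}(x+te_{ij})$. Here
$0\le t\le t_0$, and $(x,u)$ is a geodesic pair within $\theta r$ of the
$i$th center with defect at most $\delta\le r^2$. By \eqref{eq:variation},
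\eqref{eq:E-lip} and \eqref{eq:direction},
\[
 (P^u_{1/2})^{-1}z
 =x+E_{x,u}\bigl(t\xi+\mathbf1_{[0,1/2]}(u_i-u)\bigr)+O(r^2).
\]
This is the form required in \eqref{eq:meet}. If $\mathcal M_{ij}$ and
$\mathcal M_{kl}$ intersect, Lemma~\ref{lem:shortening} shows that the $i$th
and $k$th centers are within $Cr$ of each other. By \eqref{eq:doubling}, the
sets $\mathcal M_{ij}$ have bounded overlap. They lie in a fixed compact
set, and the maps $P^{u_i}_{1/2}$ have Jacobians bounded below on $2U$. Hence
\[
 \sum_{i,j}|\widehat\Sigma_{ij}|\le C\sum_{i,j}\mm(\mathcal M_{ij})\le C .
\]

We have proved \eqref{eq:central} with $\nu=0$, so \eqref{eq:tail} becomes
\eqref{eq:weak}. For $s\ge3$, integration of \eqref{eq:weak} gives the $L^2$
estimate. For $s=2$, use \eqref{eq:ballbox}. The sets $A_k$ with
$r_k\le I^{1/2}$ contribute at most $CI^{1/2}$. There are at most
$C\log(2+1/I)$ other indices, so \eqref{eq:square} and Cauchy--Schwarz give
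\[
 \int\dist^2(T_0,T_1)\dd\rho\le C\sum_kr_k\,\rho(A_k)
 \le C\bigl(I\log(2+1/I)\bigr)^{1/2}.
\]
In view of \eqref{eq:pairing}, the proof of Theorem~\ref{thm:sharp} is
complete.

\subsection{Optimality of the exponent}\label{subsec:optimality}

We prove Theorem~\ref{thm:optimal}. The targets have atoms at spacing $b$
along a direction of the top layer. Horizontal displacements of size $b^2$
then tilt the interfaces between the cells by their full width.

By the density of smooth points~\cite{Agrachev}, \cite[Chapter~11]{ABB},
there are distinct $x_0,y_0\in\Omega$ joined by a unique minimizing geodesic
which is strictly normal and nonconjugate. Near $(x_0,y_0)$ the cost is
smooth and its mixed Hessian is invertible. Choose a horizontal field $X$
with $|X|\le1$ and $X(y_0)\ne0$. Choose also a smooth curve $y(\tau)$ with
$y(0)=y_0$ and $\dot y(0)\notin\cH^{s-1}$. For small $\tau,\tau'$, the
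ball--box theorem~\cite{Bellaiche} gives
\begin{equation}\label{eq:top-layer}
 \dist(y(\tau),y(\tau'))\ge|\tau-\tau'|^{1/s}/C .
\end{equation}

Set $f(x,\tau)=c(x,y(\tau))+B_0\tau+B\tau^2/2$. Choose $B_0$ so that
$f_\tau(x_0,0)=0$, and $B$ so large that $B/2\le f_{\tau\tau}\le2B$ near
$(x_0,0)$. For $x$ near $x_0$, the minimizer $\vartheta(x)$ of $f(x,\cdot)$
is smooth. Put
\[
 k(x,\tau)=X_yc(x,y(\tau)),\qquad\zeta(x)=k(x,\vartheta(x))-k(x_0,0).
\]
The vectors $X(y_0)$ and $\dot y(0)$ are independent and the mixed Hessian
is invertible. Hence $d\vartheta$ and $d\zeta$ are independent at $x_0$.
Complete $(\vartheta,\zeta)$ to coordinates centered at $x_0$. Let $S$ be a
small cube $[-w,w]^n$ in these coordinates, with normalized Lebesgue measure
$\rho$. Let $Y$ be a small compact neighborhood of $y([-2w,2w])$.

Put $\tau_j=jb$ and $y_j=y(\tau_j)$ for $|\tau_j|\le2w$. Send $x$ to the point
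$y_j$ for which $f(x,\tau_j)$ is least. This is the optimal map $T_0$ from
$\rho$ to its image $\mu_0=\sum_jm_j\delta_{y_j}$. The bounds on
$f_{\tau\tau}$ show that $T_0(x)=y_j$ whenever
$|\vartheta(x)-\tau_j|\le b/4$. For a constant $K$ to be chosen, define
\[
 \varepsilon=Kb^2,\qquad y_j'=e^{(-1)^j\varepsilon X}y_j,\qquad
 \mu_1=\sum_jm_j\delta_{y'_j}.
\]
Then $W_\infty(\mu_0,\mu_1)\le\varepsilon$. Let $T_1$ be the optimal map to
$\mu_1$.

For even $j$ with $|\tau_j|\le w/2$, consider the subsets of $S$
\[
 G_j=\{|\vartheta-\tau_j|\le b/4,\ \zeta\ge w/2\},\qquad
 G_j'=\{|\vartheta-\tau_{j+1}|\le b/4,\ \zeta\le-w/2\}.
\]
For $x\in G_j$ and $x'\in G_j'$, Taylor expansion gives
\begin{align*}
 &c(x,y_j')+c(x',y'_{j+1})-c(x,y'_{j+1})-c(x',y'_j)\\
 &\qquad\ge-Cb^2+2\varepsilon\bigl(\zeta(x)-\zeta(x')-Cb\bigr)-C\varepsilon^2 .
\end{align*}
Since $\zeta(x)-\zeta(x')\ge w$, this is positive for a fixed large $K$ and
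all small $b$. By $c$-monotonicity, either $T_1\ne y_j'$ almost everywhere on
$G_j$, or $T_1\ne y_{j+1}'$ almost everywhere on $G_j'$.

These sets are disjoint, each has measure comparable to $b$, and the number
of indices is comparable to $1/b$. Thus $T_0$ and $T_1$ select different
indices on a set whose measure is bounded below. On that set,
\eqref{eq:top-layer} gives $\dist(T_0,T_1)\ge b^{1/s}/C-\varepsilon$.
Theorem~\ref{thm:optimal} follows.

\section{Stability on step-two Carnot groups}\label{sec:carnot}

Let $\GG$ be a Carnot group with Lie algebra $V_1\oplus V_2$, identified with
$\R^n$ by exponential coordinates. Take for $X_1,\dots,X_m$ an orthonormal
left-invariant frame of $V_1$, and for $U$ a ball containing $S$. Let $L$ be
a Lipschitz constant on $3U$ for the costs to a fixed compact neighborhood of
$Y$. With $u_0,u_1$ as in Proposition~\ref{prop:reduction}, we prove
\begin{equation}\label{eq:L1}
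 \int\norm{u_1-u_0}\dd\rho\le CI^{1/2}.
\end{equation}
By \eqref{eq:ballbox} and \eqref{eq:pairing}, this implies
Theorem~\ref{thm:carnot}. The proof treats all scales at once, using a
convex function of the covector that degenerates in exactly the directions
invisible to the geodesic.

\subsection{A convex function of the covector}

For a covector $p$ at $x$, let $h=h(x,p)\in\R^m$ and let $\omega$ be the
restriction of $p$ to $V_2$. For fixed $x$ both are linear in $p$. The normal
equations give $u[x,p](t)=e^{tJ_\omega}h$, where $J_\omega$ is a
skew-symmetric matrix depending linearly on $\omega$. We consider
$x\in3U$ and $|p|\le L+1$. Choose $B\ge1$ with $\norm{J_\omega}\le B$ in this
range. For $j=1,\dots,2m$ set $\beta_j=2B+j$, and define
\[
 z_j=(\beta_j-iJ_\omega)^{-1}h,\qquad Z(x,p)=(z_1,\dots,z_{2m}),\qquad
 \mathcal K(x,p)=\sum_jh^*z_j .
\]
The matrices $\beta_j-iJ_\omega$ are Hermitian and uniformly positive. Thus
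$\mathcal K$ is real and smooth. Put $F=\nabla_p\mathcal K$.

\begin{lemma}\label{lem:convex}
For $p,p'$ at the same point $x$,
\begin{equation}\label{eq:F}
 \ip{F(x,p)-F(x,p')}{p-p'}\asymp|Z(x,p)-Z(x,p')|^2
 \asymp\norm{u[x,p]-u[x,p']}^2 .
\end{equation}
Consequently, for $|p|\le L$, every $q$, and $E=E_{x,u[x,p]}$,
\begin{equation}\label{eq:Kpp}
 \mathcal K_{pp}(q,q)\asymp|Z_pq|^2\asymp\norm{E^*q}^2 .
\end{equation}
\end{lemma}

\begin{proof}
For a positive Hermitian matrix $A$, put $z=A^{-1}h$. The tangent affine
function of $(h,A)\mapsto h^*A^{-1}h$ at $(h,A)$, evaluated at $(h',A')$, is
$2\operatorname{Re}z^*h'-z^*A'z$. It lies below $h'^*A'^{-1}h'$ by exactly
$(z-z')^*A'(z-z')$, where $z'=A'^{-1}h'$. Add the same identity with the two
points exchanged, and sum over $j$. The left side of \eqref{eq:F} equals
$\sum_j(z_j-z_j')^*(A_j+A_j')(z_j-z_j')$, where $A_j=\beta_j-iJ_\omega$. This
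proves the first comparison.

Let $g=u[x,p]-u[x,p']$. It solves $\chi(\partial_t)g=0$, where $\chi$ is the
product of the characteristic polynomials of $J_\omega$ and $J_{\omega'}$.
Expansion of the resolvents gives
\[
 z_j-z_j'=\widehat g(\beta_j),\qquad
 \widehat g(\beta)=\sum_{k\ge0}i^k\beta^{-k-1}g^{(k)}(0).
\]
For any solution $g$ of this differential equation, $\widehat g$ is a
rational function with no pole in $\beta>B$ and with numerator of degree
less than $2m$. If it vanishes at $\beta_1,\dots,\beta_{2m}$, then $g=0$.
Thus $\norm g$ and $(\sum_j|\widehat g(\beta_j)|^2)^{1/2}$ are two norms on
the space of initial data $(g^{(k)}(0))_{k<2m}$. They depend continuously on
$\chi$, which ranges over the compact set of monic polynomials of degree
$2m$ with roots in $i[-B,B]$. Hence they are uniformly equivalent.

To obtain \eqref{eq:Kpp}, take $p'=p+tq$, use \eqref{eq:two-normal}, and let
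$t\to0$.
\end{proof}

\subsection{Interpolation and regularization of the potentials}

Put $v=\psi_1-\psi_0$. For small $\varepsilon>0$ and $0\le\sigma\le1$, define
\[
 \Phi(x,\sigma)=\min_{g\in\GG,\ y\in Y}
 \bigl\{c(gx,y)-\psi_0(y)-\sigma v(y)+|g|^2/\varepsilon\bigr\}.
\]
For $x\in3U$ the minimizers satisfy $|g|=O(\sqrt\varepsilon)$. Since
$c(gx,y)=c(x,g^{-1}y)$, the function $\Phi$ is $L$-Lipschitz in $x$. It is
concave in $\sigma$. Taking $gx$ as the minimization variable shows that
$\Phi$ is jointly semiconcave, with a constant depending on $\varepsilon$.
Hence $p=-\nabla_x\Phi$ is locally of bounded variation in $(x,\sigma)$, and
$|p|\le L$.

Let $(g,y)$ be a minimizer at $(x,\sigma)$, and let $u$ be a minimizing
control from $x$ to $g^{-1}y$. With $x_\xi$ as in \eqref{eq:start},
\begin{equation}\label{eq:competitor}
 \Phi(x_\xi,\sigma+\ell)\le\Phi(x,\sigma)+\ip u\xi+\tfrac12\norm\xi^2-\ell v(y).
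\end{equation}
If $\Phi(\cdot,\sigma)$ is differentiable at $x$, the first-order terms give
$u=E_{x,u}^*p$, that is, $u=u[x,p]$. Write $\mathcal W=-D^2\Phi$. At a point
where $\Phi$ has a second-order expansion, \eqref{eq:competitor} and
$|p|\le L$ also give
\begin{equation}\label{eq:second-order}
 \mathcal W(\eta,\eta)\ge-C\norm\xi^2
 \qquad\text{for }\eta=(E_{x,u}\xi,\ell),\ \ell\in\R .
\end{equation}
This constant does not depend on $\varepsilon$.

\subsection{Variation of the geodesic along the interpolation}

On $2U\times(0,1)$ consider the measures
\[
 \mathsf m_1=\operatorname{div}_x\bigl(F(x,p)\bigr)+C_0\dd x\dd\sigma,
 \qquad\mathsf m_2=-\partial_\sigma^2\Phi\ge0 .
\]

\begin{lemma}\label{lem:BV}
For a suitable $C_0$ we have $\mathsf m_1\ge0$, and for every $t>0$,
\begin{equation}\label{eq:BV}
 \bigl|\partial_\sigma\bigl(Z(x,p)\bigr)\bigr|
 \le C\bigl(t\,\mathsf m_1+t^{-1}\mathsf m_2\bigr).
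\end{equation}
The constants are independent of $\varepsilon$ and of the targets.
\end{lemma}

\begin{proof}
We use the chain rule for functions of bounded
variation~\cite[Theorem~3.96]{AFP}, and treat the three parts of the
derivative separately.

\emph{Absolutely continuous part.} The density of $\mathcal W$ is almost
everywhere the pointwise Hessian of $-\Phi$. Write
$\mathcal K_{pp}=\sum_{k=1}^ne_k\otimes e_k$. By \eqref{eq:Kpp} and duality,
$e_k=E\xi_k$ with $\norm{\xi_k}\le C$. By \eqref{eq:second-order}, the
quadratic form
$(\tau,\ell)\mapsto\mathcal W((\tau e_k,\ell),(\tau e_k,\ell))+C\tau^2$ is
nonnegative. Therefore $\mathcal W(e_k,e_k)+C\ge0$ and
\begin{equation}\label{eq:CS}
 \mathcal W(e_k,\partial_\sigma)^2
 \le\bigl(\mathcal W(e_k,e_k)+C\bigr)\,
 \mathcal W(\partial_\sigma,\partial_\sigma).
\end{equation}
The density of $\mathsf m_1$ is
$\operatorname{tr}F_x+\sum_k\mathcal W(e_k,e_k)+C_0$. For large $C_0$ it is
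at least $\sum_k(\mathcal W(e_k,e_k)+C)$. The density of $\partial_\sigma Z$
is $Z_p\partial_\sigma p$. By \eqref{eq:Kpp}, its squared norm is at most
$C\sum_k\mathcal W(e_k,\partial_\sigma)^2$. Summing \eqref{eq:CS} proves the
claim for this part.

\emph{Cantor part.} By semiconcavity, the singular part of $\mathcal W$ is
positive semidefinite. The preceding computation applies to its density
with respect to its total variation, without the terms
$\operatorname{tr}F_x$, $C_0$ and the constant in \eqref{eq:CS}.

\emph{Jump part.} Let $(\nu_x,\nu_\sigma)$ be the unit normal to the jump
set, and let brackets denote jumps. Since $\mathcal W$ is symmetric and its
singular part is nonnegative, $[\nabla\Phi]=-\gamma(\nu_x,\nu_\sigma)$ with
$\gamma>0$. In particular $[p]=\gamma\nu_x$. The surface densities of
$\mathsf m_1$, $\mathsf m_2$ and $|\partial_\sigma Z|$ are, respectively,
\[
 \ip{[F]}{\nu_x}=\gamma^{-1}\ip{[F]}{[p]},\qquad
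 \gamma\nu_\sigma^2,\qquad|[Z]|\,|\nu_\sigma| .
\]
By \eqref{eq:F}, the first is at least $|[Z]|^2/(C\gamma)$. The square of
the third is thus at most $C$ times the product of the first two.
\end{proof}

Test $\mathsf m_1$ against a cutoff function of $x$ which equals one on $U$.
Since $F$ is bounded, this gives $\mathsf m_1(U\times(0,1))\le C$.

For $i=0,1$, let $(g_i^\varepsilon(x),y_i^\varepsilon(x))$ be a measurable
choice of minimizers at $(x,i)$. Concavity in $\sigma$ gives
\[
 \partial_\sigma\Phi(x,0^+)-\partial_\sigma\Phi(x,1^-)
 \le v(y_1^\varepsilon(x))-v(y_0^\varepsilon(x)).
\]
For almost every $x$, both $\Phi(\cdot,0)$ and $\Phi(\cdot,1)$ are
differentiable at $x$. At such a point, semiconcavity shows that
$p(x,\sigma)\to p(x,i)$ as $\sigma\to i$. Put $u_i^\varepsilon(x)=u[x,p(x,i)]$.
Integrate \eqref{eq:BV} against a bounded Borel density of $\rho$, and slice
in the variable $\sigma$. Using \eqref{eq:F}, we obtain
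\[
 \int\norm{u_1^\varepsilon-u_0^\varepsilon}\dd\rho
 \le Ct+\frac Ct\int\bigl(v(y_1^\varepsilon)-v(y_0^\varepsilon)\bigr)\dd\rho .
\]

Let $\varepsilon\downarrow0$ along a sequence. The controls
$u_i^\varepsilon(x)$ lie in a compact set, and each limit point gives a
geodesic pair of zero defect for $\psi_i$. By
Proposition~\ref{prop:reduction}, $u_i^\varepsilon\to u_i$ and
$y_i^\varepsilon\to T_i$ almost everywhere. The last integral therefore
converges to $I$. Optimizing in $t$ proves \eqref{eq:L1}, and with it
Theorem~\ref{thm:carnot}.

\section{Comparison of the estimates}

All three positive results estimate the distance between the optimal
controls. The step enters only through \eqref{eq:ballbox}, when this
distance is converted into a distance between endpoints. The results differ
in how the contributions of different geodesics are added:
\begin{center}
\begin{tabular}{@{}lll@{}}
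\hline
Structure & Summation & Bound for $\norm{u_1-u_0}$\\
\hline
Smooth & Counting at time $0$ & weak $L^{(n+2)/2}$\\
Analytic or ideal & Bounded overlap at time $1/2$ & weak $L^1$\\
Step-two Carnot & Divergence of a monotone field & $L^1$\\
\hline
\end{tabular}
\end{center}
Theorem~\ref{thm:general} makes no non-branching assumption, although
geodesics of smooth structures can branch~\cite{MiettonRizzi}. We do not
claim that its exponent is optimal, and we do not know whether the logarithm
in Theorem~\ref{thm:sharp} is needed for some analytic structure of step
two. In step at least three, \eqref{eq:L} excludes the diagonal and can
fail along minimizers satisfying the Goh condition. The covectors in
Lemma~\ref{lem:support} are then no longer bounded, and our positive
results do not cover that case.

\end{document}
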